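# Colouring triangle-free hypergraphs one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Li–Postle bound on the list chromatic number of triangle-free hypergraphs of arbitrary rank. The vertices are coloured in a single pass, guided by one explicit potential per vertex. The proof uses no nibble, no concentration inequality and no control of codegrees.

## 1. Introduction

Hypergraphs are finite, all edges have at least two vertices, and logarithms are natural. A hypergraph has *rank $k$* if all edges have at most $k$ vertices. A colouring is *proper* if no edge is monochromatic, and $\operatorname{ch}(H)$ denotes the list chromatic number. Distances are measured in the graph joining two vertices whenever they share an edge.

A *triangle* consists of three distinct vertices $u,v,w$ and three edges whose intersections with $\{u,v,w\}$ are exactly $\{u,v\}$, $\{v,w\}$ and $\{w,u\}$. This is a restatement of the definition used by Li and Postle [1].

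**Theorem 1.** *Let $H$ be a triangle-free hypergraph of rank $k\ge2$. For $2\le \ell\le k$, suppose that every vertex lies in at most $\Delta_\ell$ edges of size $\ell$, where $\Delta_\ell\ge 2$. Put*
$$R=\max_{2\le \ell\le k}\left(\frac{\Delta_\ell}{\log\Delta_\ell}\right)^{1/(\ell-1)}.$$
*Then $\operatorname{ch}(H)\le\max\{\lceil144R\rceil,\ 2048k^2\}$.*

Since $R\ge1$, this gives $\operatorname{ch}(H)\le 2048k^2R$, which is the main theorem of [1]. The convention $\Delta_\ell\ge2$ only makes the formula meaningful: a term with $\Delta_\ell=2$ is less than $3$.

### Previous results

Johansson [2] proved the bound $O(\Delta/\log\Delta)$ for triangle-free graphs. Molloy [3] obtained the leading constant $1$ with a much shorter proof, and further short proofs followed, including [4, 5]. Frieze and Mubayi [6] bounded the chromatic number of linear uniform hypergraphs. Cooper and Mubayi [7] proved $\operatorname{ch}(H)=O(R)$ in rank $3$.

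Li and Postle [1] proved $\operatorname{ch}(H)=O_k(R)$ in every rank, which is sharp up to the constant. Their proof is a nibble with a codegree reduction in every round. It uses Janson's inequality, a correlation inequality, and iterated applications of a Talagrand inequality with exceptional outcomes.

I know of no other proof of the full theorem. The short hypergraph arguments that I know, such as that of Verstraëte and Wilson [8], concern independent sets or fractional colourings under stronger sparsity assumptions. I could not search the literature, and attributions are from memory.

### What is new

The main contribution is the proof, which uses no outside result beyond Cauchy–Schwarz and elementary inequalities. It also gives two strengthenings. The coefficient of $R$ in Theorem 1 is independent of the rank. Moreover, the main degree condition need only count edges that *end* at a given vertex, as in the following statement.

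**Theorem 2.** *Let $m\ge2$ be real, and let $H$ be a triangle-free hypergraph on $V=\{1,\dots,n\}$. Let $E_v$ be the set of edges whose largest vertex is $v$. Suppose that, for every $v$,*

* **(A)** $\displaystyle\sum_{e\in E_v}m^{-2(|e|-1)}\le\tfrac14\log m$;
* **(B)** *at most $m^m/4$ vertices, including $v$, are within distance $4$ of $v$.*

*Then $\operatorname{ch}(H)\le\lceil 8m^2\rceil$.*

### Sources of ideas

Controlling colour weights through their entropy is Johansson's idea [2]. Martinsson and Steiner [9] used a vertex-by-vertex reweighting process for fractional colourings of triangle-free graphs, and our update rule is modelled on theirs. I also recall related recent work by Dhawan on fractional colourings of hypergraphs, and by Bradač, Fox, Steiner, Sudakov and Zhang on colouring small degenerate graphs.

Lemma 3 uses Shearer's polynomial [10] and a continuity argument as in Scott and Sokal [11]. Harvey, Srivastava and Vondrák [12] used this polynomial to fix variables one at a time. Lemma 4 is an elementary relative of an inequality of Carlen, Lieb and Loss [13].

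## 2. Two lemmas

The first lemma is a form of the local lemma suited to a sequence of adaptive choices.

**Lemma 3.** *Let $G$ be a graph on a finite set $V$ whose closed neighbourhoods $N[v]$ have size at most $D$. There is a set of vectors in $[0,1)^V$, called* safe, *with the following properties.*

1. *Every vector in $[0,\frac1{4D}]^V$ is safe.*
2. *Let $p$ be safe and let $K$ be a clique of $G$. Let $p'$ be a random vector in $[0,\infty)^V$ taking finitely many values. If $p'_v=p_v$ for $v\notin K$ and $\mathbb E p'_v\le p_v$ for $v\in K$, then $p'$ is safe with positive probability.*

*Proof.* For $U\subseteq V$ and $p\in[0,\infty)^V$, put
$$Z_U(p)=\sum_{\substack{I\subseteq U\\ I\text{ independent in }G}}\ \prod_{v\in I}(-p_v).$$
Call $p$ safe if $Z_U(p)>0$ for all $U$. Taking $U=\{v\}$ shows that safe vectors have $p_v<1$. We have $Z_\emptyset=1$ and
$$Z_U=Z_{U-v}-p_vZ_{U\setminus N[v]}\qquad(v\in U).\tag{1}$$

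For the first property, we show by induction on $|U|$ that $Z_U\ge(1-\frac1{2D})Z_{U-v}>0$ for all $v\in U$. Deleting the neighbours of $v$ one at a time, the induction hypothesis gives
$$Z_{U-v}\ge\left(1-\tfrac1{2D}\right)^{D}Z_{U\setminus N[v]}\ge\tfrac12Z_{U\setminus N[v]}>0.$$
Thus (1) gives $Z_U\ge(1-2p_v)Z_{U-v}$, which completes the induction.

For the second property, note that an independent set meets $K$ at most once. So every vector $y$ agreeing with $p$ outside $K$ satisfies
$$Z_V(y)=Z_{V\setminus K}(p)-\sum_{v\in K}y_v\,Z_{V\setminus N[v]}(p).\tag{2}$$
Hence $\mathbb E Z_V(p')\ge Z_V(p)>0$. Fix an outcome $p'$ of positive probability with $Z_V(p')>0$. Since (2) is affine in $y$, the function $Z_V$ is positive on the whole segment from $p$ to $p'$.

Suppose that $p'$ is unsafe, and let $y$ be the first unsafe point of this segment. By continuity, $Z_U(y)\ge0$ for all $U$, with equality for some $U$. By (1), adding a vertex to a set $U$ cannot increase $Z_U(y)$. Therefore $Z_V(y)\le0$, a contradiction. ∎

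The second lemma lets us analyse each colour separately.

**Lemma 4.** *Let $\gamma$ be a random colour. For each $c$ in a finite set of colours, let $F_c$ be a positive function of the indicator $\mathbf 1[\gamma=c]$. Then*
$$\mathbb E\prod_c\sqrt{F_c}\le\prod_c\sqrt{\mathbb E F_c}.$$

*Proof.* By scaling, assume that $F_c=1+a_c\mathbf 1[\gamma=c]$ with $a_c>-1$. Put $\pi_c=\Pr(\gamma=c)$. Let $A$ be either $\{c:a_c\ge0\}$ or $\{c:a_c<0\}$. The events $\gamma=c$ are disjoint, so
$$\mathbb E\prod_{c\in A}F_c=1+\sum_{c\in A}a_c\pi_c\le\prod_{c\in A}(1+a_c\pi_c)=\prod_{c\in A}\mathbb E F_c.$$
The inequality follows by induction on $|A|$, because the numbers $a_c\pi_c$ exceed $-1$ and have the same sign. Now apply Cauchy–Schwarz, in the form $\mathbb E\sqrt{XY}\le\sqrt{\mathbb EX\,\mathbb EY}$, to the products over the two sets. ∎

## 3. Proof of Theorem 2

Fix finite lists $L(v)$ of size at least $8m^2$. Let $h(t)=t\log t$, with $h(0)=0$. We use the elementary bounds
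$$h(t)\ge-\tfrac12\quad(t\ge0),\qquad\qquad 1-s\ge\exp(-2s)\quad(0\le s\le\tfrac12).\tag{3}$$

### The procedure

We colour the vertices in increasing order, maintaining a weight $x_c(v)\ge0$ for every colour $c$ and vertex $v$. Initially $x_c(v)=m^{-2}$ if $c\in L(v)$, and $x_c(v)=0$ otherwise. For an edge $e$, write
$$x_c(e)=\prod_{v\in e}x_c(v).$$

Suppose that $1,\dots,u-1$ have been coloured. Let $T_c$ be the set of vertices $v>u$ for which some edge has $u,v$ as its two largest vertices and has all its other vertices, if any, coloured $c$. Call such an edge a *witness* for $v\in T_c$. Thus giving colour $c$ to $u$ forbids $c$ on $T_c$.

**Step $u$.** Take a probability distribution $\pi$ on the colours such that
$$\pi_c\le\min\{x_c(u),\tfrac12\}\quad\text{for all }c.\tag{4}$$
Give $u$ a colour $\gamma$ drawn from $\pi$. For every colour $c$, set
$$x'_c(u)=\mathbf 1[\gamma=c],\qquad\qquad x'_c(v)=x_c(v)\,\frac{\mathbf 1[\gamma\ne c]}{1-\pi_c}\quad(v\in T_c),$$
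and leave all other weights unchanged.

Primes denote values after the step, and expectations refer to this single choice of $\gamma$. Note that $\mathbb E x'_c(v)\le x_c(v)$ for all $v$ and $c$. While a vertex is uncoloured, its zero weights stay zero and its nonzero weights are at least $m^{-2}$.

By (4), a vertex only receives a colour of positive weight, and such a colour belongs to its list. If all vertices of an edge $e\in E_v$ other than $v$ receive colour $c$, then $x_c(v)$ becomes zero when the last of them is coloured, so $v$ does not receive $c$. Hence completing all $n$ steps produces a proper list colouring. We need only ensure that a distribution satisfying (4) exists at each step.

### The potential

For an uncoloured vertex $v$, define
$$\phi_c(v)=1+h\big(m\,x_c(v)\big)+2m\sum_{e\in E_v}x_c(e),\qquad\quad p_v=m^m\prod_{c\in L(v)}\sqrt{\phi_c(v)}.$$
By (3), $\phi_c(v)>0$. For a coloured vertex $v$, put $p_v=0$.

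**Claim 1.** *Initially $p_v\le m^{-m}$ for every $v$.*

*Proof.* For $c\in L(v)$, condition (A) gives
$$\phi_c(v)\le1-\frac{\log m}{m}+\frac2m\cdot\frac{\log m}{4}=1-\frac{\log m}{2m}\le m^{-1/(2m)}.$$
As $|L(v)|\ge8m^2$, we get $p_v\le m^m\cdot m^{-2m}$. ∎

**Claim 2.** *If $p_u<1$ just before step $u$, then a distribution satisfying (4) exists.*

*Proof.* Call a colour $c$ *light* if $0<x_c(u)\le1/m$, and let $W$ be the total weight at $u$ of the light colours. If $c$ is light, then $t=mx_c(u)$ lies in $[1/m,1]$, so (3) gives
$$\phi_c(u)\ge1+h(t)\ge\exp(2t\log t)\ge m^{-2t}.$$
Every other colour has $\phi_c(u)\ge1$. Therefore $1>p_u\ge m^{m(1-W)}$, and so $W>1$. Take $\pi_c=x_c(u)/W$ for light colours and $\pi_c=0$ otherwise. This satisfies (4) because $m\ge2$. ∎

The next claim is the only place where triangle-freeness is used.

**Claim 3.** *In step $u$, every edge $e$ and colour $c$ satisfy $\mathbb E x'_c(e)\le x_c(e)$. If $e$ contains $u$ and meets $T_c$, then $x'_c(e)=0$.*

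*Proof.* If $e$ contains $u$ and meets $T_c$, then $x'_c(e)$ contains both factors $\mathbf 1[\gamma=c]$ and $\mathbf 1[\gamma\ne c]$, so it vanishes.

In all other cases, $e$ contains at most one vertex of $T_c\cup\{u\}$. Indeed, otherwise $u\notin e$ and $e$ contains distinct $v,w\in T_c$. Let $f$ and $g$ be their witnesses. The only vertex of $f$ larger than $u$ is $v$, and the only vertex of $g$ larger than $u$ is $w$. So $e,f,g$ meet $\{u,v,w\}$ in exactly $\{v,w\},\{u,v\},\{u,w\}$, forming a triangle.

Thus at most one factor of $x_c(e)$ is updated, and that factor does not increase in expectation. ∎

**Claim 4.** *In step $u$, we have $\mathbb E p'_v\le p_v$ for every $v$.*

*Proof.* If $v\le u$, then $p'_v=0$. Let $v>u$. Each $\phi'_c(v)$ is a positive function of $\mathbf 1[\gamma=c]$. By Lemma 4, it suffices to prove that $\mathbb E\phi'_c(v)\le\phi_c(v)$ for each $c\in L(v)$.

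If $v\notin T_c$, then $x_c(v)$ is unchanged, and this follows from Claim 3.

If $v\in T_c$, let $f\in E_v$ be a witness. The vertices of $f$ other than $u,v$ are coloured $c$, so $x_c(f)=x_c(u)x_c(v)$. Put $t=mx_c(v)$. By (3) and (4), the expected increase of the $h$-term in $\phi_c(v)$ is
$$(1-\pi_c)\,h\!\left(\frac t{1-\pi_c}\right)-h(t)=t\log\frac1{1-\pi_c}\le2t\pi_c\le2m\,x_c(f).$$
By Claim 3, the term $2m\,x_c(f)$ of $\phi_c(v)$ drops to zero, which pays for this increase. The other edge terms do not increase in expectation, again by Claim 3. ∎

### Completing the colouring

Let $G$ join distinct vertices whose distance in $H$ is at most $4$. By (B), Lemma 3 applies with $D=m^m/4$. By Claim 1, the initial vector $p=(p_v)_{v\in V}$ is safe.

Suppose that $p$ is safe just before step $u$. Then $p_u<1$, so the step can be performed by Claim 2. It changes weights only within distance $1$ of $u$. It therefore changes $p_v$ only for $v$ within distance $2$ of $u$, and these vertices form a clique of $G$. By Claim 4 and Lemma 3, some outcome $\gamma$ of positive probability makes $p'$ safe. Fix this outcome and continue.

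By induction all $n$ steps can be completed, which proves Theorem 2. ∎

## 4. Proof of Theorem 1

Order the vertices arbitrarily and put $m=\max\{\sqrt{18R},\,16k\}$. Since $\log z\le\sqrt z$ for $z\ge2$, we have $\sqrt{\Delta_\ell}\le\Delta_\ell/\log\Delta_\ell\le R^{\ell-1}$. Consequently
$$\Delta_\ell\le R^{2(\ell-1)}\qquad\text{and}\qquad\Delta_\ell\le R^{\ell-1}\log\Delta_\ell\le2(\ell-1)R^{\ell-1}\log R.$$

The second bound gives (A):
$$\sum_{e\in E_v}m^{-2(|e|-1)}\le\sum_{\ell=2}^k\frac{\Delta_\ell}{(18R)^{\ell-1}}\le2\log R\sum_{j\ge1}\frac j{18^j}=\frac{36}{289}\log R\le\frac18\log R\le\frac14\log m.$$

By the first bound, the number of vertices within distance $1$ of any vertex is at most
$$1+\sum_{\ell=2}^k(\ell-1)\Delta_\ell\le k^2R^{2k}\le(2R)^{2k}.$$
So at most $(2R)^{8k}$ vertices are within distance $4$. This gives (B), because
$$4(2R)^{8k}\le(4R)^{8k}\le m^{16k}\le m^m.$$

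Theorem 2 now yields $\operatorname{ch}(H)\le\lceil8m^2\rceil=\max\{\lceil144R\rceil,\ 2048k^2\}$. ∎

## References

These are cited for credit only. No proof above depends on them.

1. L. Li and L. Postle, *The chromatic number of triangle-free hypergraphs*, arXiv, 2022.
2. A. Johansson, *Asymptotic choice number for triangle free graphs*, DIMACS technical report, 1996.
3. M. Molloy, *The list chromatic number of graphs with small clique number*, J. Combin. Theory Ser. B, 2019.
4. A. Bernshteyn, *The Johansson–Molloy theorem for DP-coloring*, Random Structures Algorithms, 2019.
5. E. Hurley and F. Pirot, *A first moment proof of the Johansson–Molloy theorem*, arXiv, 2021.
6. A. Frieze and D. Mubayi, *Coloring simple hypergraphs*, J. Combin. Theory Ser. B, 2013.
7. J. Cooper and D. Mubayi, *List coloring triangle-free hypergraphs*, Random Structures Algorithms, 2015.
8. J. Verstraëte and C. Wilson, *Independent sets in hypergraphs*, arXiv, 2024.
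9. A. Martinsson and R. Steiner, *Random independent sets in triangle-free graphs*, Forum Math. Sigma, 2025.
10. J. B. Shearer, *On a problem of Spencer*, Combinatorica, 1985.
11. A. Scott and A. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys., 2005.
12. N. Harvey, P. Srivastava and J. Vondrák, *Computing the independence polynomial: from the tree threshold down to the roots*, SODA, 2018.
13. E. Carlen, E. Lieb and M. Loss, *An inequality of Hadamard type for permanents*, Methods Appl. Anal., 2006.
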